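\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ETR}{\mathbf{ETR}}
\newcommand{\GBC}{\mathbf{GBC}}
\newcommand{\ATRo}{\mathbf{ATR}_0}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\rfn}{\mathrm{rfn}}
\DeclareMathOperator{\dom}{dom}

\title{Forcing over\\ elementary transfinite recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when forcing preserves the principle $\ETR$ of elementary transfinite recursion for classes, a problem left open by Hamkins and Woodin.
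We show that $\ETR$ is preserved by every forcing with the $\Ord$-chain condition, and in particular by adding a Cohen real.
In contrast, a countable model of $\ETR$ retains this principle in all of its pretame extensions if and only if it satisfies open determinacy for class games.
For the proof, we reflect the iteration of a monotone operator to set-sized structures. This turns any undetermined open game into a class forcing which adds no sets and destroys $\ETR$.
We also show that a pretame extension of a model of $\ETR$ satisfies $\ETR$ exactly when it has no new types of class well-orders.
\end{abstract}

\section{Introduction}

In this paper, we study the effect of forcing on Elementary Transfinite Recursion, using fixed points of monotone operators and reflection.

Elementary Transfinite Recursion ($\ETR$) asserts that every first-order recursion along a class well-order has a solution \cite{Fujimoto}.
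It is the counterpart of $\ATRo$ in second-order set theory.
Over G\"odel--Bernays set theory $\GBC$, it is equivalent to clopen determinacy for class games \cite{GH}, and its restriction to recursions of length $\Ord$ is equivalent to the class forcing theorem \cite{GHHSW}.
The analogy with arithmetic has a limit.
In $\ATRo$, pseudo-hierarchies give open determinacy and fixed points of positive operators \cite{Simpson,Avigad}.
For classes, well-foundedness is a first-order property and this method breaks down.
Indeed, Hachtman \cite{Hachtman} and Sato \cite{Sato20} showed that open class determinacy is strictly stronger than $\ETR$.

Tame class forcing preserves $\mathbf{ZFC}$, $\GBC$ and Kelley--Morse set theory.
Gitman and Hamkins asked whether forcing also preserves $\ETR$; see \cite[Question 1.36]{Williams} and \cite[Question 1]{HW}.
The difficulty is that an extension might contain class well-orders longer than all the old ones.
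A companion question is therefore whether $\ETR$ ensures that each class well-order of a forcing extension is isomorphic to one of the ground model \cite[Question 3]{HW}.
In \cite{HW}, Hamkins and Woodin answered both questions positively for pretame forcing under either of two extra hypotheses: the ground model satisfies open class determinacy, or the forcing is countably strategically closed.
They left both questions open even for a single Cohen real, and we know of no later progress.

We settle the two questions.
Both answers are positive for set forcing, and more generally for forcing with the $\Ord$-chain condition.
Both are negative for tame class forcing.
In fact, the determinacy hypothesis of Hamkins and Woodin is necessary:
\textit{over every countable model of $\ETR$ in which open class determinacy fails, some class forcing adds no sets, adds a class well-order longer than all the old ones, and destroys $\ETR$}.
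Thus open class determinacy is the weakest strengthening of $\ETR$ which is invariant under tame forcing.

Our focus on fixed points and reflection is suggested by the work of Suzuki and Yokoyama \cite{SY} on Weihrauch degrees.
They separated the problem of finding a fixed point of a monotone operator from the problem of building a hierarchy.
They then passed from a problem to its \emph{reflection}, which asks for a small model closed under solutions, and showed that an arithmetical problem cannot uniformly solve its own reflection.
We use none of their theorems, but a similar pattern appears for classes.
An undetermined game gives a monotone operator whose hierarchies never reach a fixed point.
Each hierarchy is reflected by a closed unbounded class of ordinals, but no unbounded class reflects all of them.
Hence, given any class function, the reflecting ordinals of a suitable hierarchy have gaps which that function cannot cross.
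We meet dense classes inside these gaps, and this makes our forcing distributive.

\subsection*{Structure of this paper}

Section 2 collects what we need about class well-orders, class forcing and class games.
Section 3 treats forcing with the $\Ord$-chain condition (Theorem \ref{cc}).

In Section 4, we attach a monotone operator to an open game.
In Section 5, we study the reflection of its hierarchies. We deduce that the two questions above have the same answer in each pretame extension (Corollary \ref{same}).

In Section 6, we arrange the set-sized hierarchies into a class relation and analyze its descending sequences.
In Section 7, we force a well-founded part of this relation and obtain the characterization by open class determinacy (Theorem \ref{main}).

\section{Preliminaries}

\subsection{Class well-orders and recursion}

As in \cite{HW}, $\GBC^-$ denotes G\"odel--Bernays set theory without the power set axiom, with Collection and with a bijection between $V$ and $\Ord$.
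Every model of $\GBC$ satisfies $\GBC^-$.
We reason in $\GBC^-$, and the word \emph{first} refers to a fixed such bijection.

\begin{definition}
A class relation $R$ is \emph{well-founded} if it has no descending sequence, that is, no set $\langle x_n\rangle_{n\in\omega}$ with $x_{n+1}\mathrel{R}x_n$ for all $n$.
Equivalently, every nonempty class has an $R$-minimal element.
A \emph{class well-order} is a well-founded strict linear order on a class.
A class function $f$ is an \emph{order-preserving map} from $R$ to $R'$ if $x\mathrel{R}y$ implies $f(x)\mathrel{R'}f(y)$.
\end{definition}

\begin{lemma}[{\cite[Section 3]{HW}}]\label{ranking}
Every well-founded class relation has an order-preserving map to some class well-order.
\end{lemma}

\begin{lemma}\label{hartogs}
For every well-founded class relation $R$, there is a class well-order which has no order-preserving map to $R$.
\end{lemma}
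\begin{proof}
Take an order-preserving map from $R$ to a class well-order $\Gamma$, and let $\Gamma+1$ be $\Gamma$ with a new maximum.
An order-preserving map from $\Gamma+1$ to $R$ would give one from $\Gamma+1$ to $\Gamma$.
Iterating the latter on the maximum would give a descending sequence.
\end{proof}

\begin{definition}
For a class well-order $\Gamma$, the scheme $\ETR_\Gamma$ says that for each first-order formula $\varphi$ with class parameters, there is a class $H\subseteq\Gamma\times V$ such that
\[
H_\gamma=\{x:\varphi(x,\gamma,\langle H_{\gamma'}\rangle_{\gamma'<\gamma})\}\quad\text{for all }\gamma\in\Gamma .
\]
The scheme $\ETR$ asserts $\ETR_\Gamma$ for every class well-order $\Gamma$.
\end{definition}

A recursion along the ordinals whose values are sets needs no instance of $\ETR$, even if it uses class parameters.

\subsection{Class forcing}

Throughout, $\M$ is a countable model of $\GBC^-$, not necessarily transitive.
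For a class partial order $\PP$ of $\M$ and an $\M$-generic filter $G\subseteq\PP$, the sets and classes of $\M[G]$ are the values of the set names and class names of $\M$.

\begin{definition}
Let $\PP$ be a class partial order. Below, $\mu$ ranges over ordinals, and a sequence of classes is coded by a single class.
\begin{itemize}
\item $\PP$ is \emph{pretame} if for every $p$ and every sequence $\langle D_i\rangle_{i<\mu}$ of dense classes, there are $q\le p$ and a set $\langle d_i\rangle_{i<\mu}$ such that each $d_i\subseteq D_i$ is predense below $q$.
\item $\PP$ has the \emph{$\Ord$-chain condition} if each of its antichains is a set.
\item $\PP$ is \emph{distributive} if $\bigcap_{i<\mu}D_i$ is dense for every sequence $\langle D_i\rangle_{i<\mu}$ of dense open classes.
\end{itemize}
\end{definition}

We use the following standard facts \cite{Friedman,HKS,HW}.
Pretame forcing preserves $\GBC^-$ and adds no ordinals.
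It satisfies the forcing theorem: for each first-order formula with class names as parameters, the forcing relation is a class of $\M$, and an instance holds in $\M[G]$ if and only if some condition in $G$ forces it.
Over $\GBC$, a pretame forcing is \emph{tame} if it also preserves the power set axiom.

By recursion along the global well-order, we can select a maximal antichain from any dense class, uniformly in parameters.
Hence the $\Ord$-chain condition implies pretameness.
A distributive forcing is also pretame, with each $d_i$ a singleton.
It adds no sets, since for any set name, some member of $G$ decides which of the conditions occurring hereditarily in that name belong to $G$.
In particular, it is tame over $\GBC$.

\subsection{Open class games}

In a class game, two players alternately choose ordinals for $\omega$ steps, and a class of $\omega$-sequences determines the winner.
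Fix one of the players and call her the \emph{open player}.
A finite position is \emph{secured} if she wins every play extending it.
The game is \emph{open} if every play which she wins passes through a secured position.
\emph{Open class determinacy} says that in each open class game, one of the players has a class function as a winning strategy.

\begin{theorem}[Sato \cite{Sato20}; see also Hachtman \cite{Hachtman}]\label{sato}
Over $\GBC$, open class determinacy has greater consistency strength than $\ETR$.
In particular, if $\GBC+\ETR$ is consistent, then it does not prove open class determinacy.
\end{theorem}

\begin{theorem}[Hamkins and Woodin {\cite[Main Theorem and Section 3]{HW}}]\label{hw}
Let $\M[G]$ be a pretame extension of $\M$.
\begin{enumerate}
\item Each class well-order $\Gamma$ of $\M$ is a class well-order of $\M[G]$. If $\M\models\ETR_\Gamma$, then $\M[G]\models\ETR_\Gamma$.
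\item If $\M$ satisfies open class determinacy, then each class well-order of $\M[G]$ is isomorphic in $\M[G]$ to a class well-order of $\M$.
\end{enumerate}
\end{theorem}

When the conclusion of (2) holds, we say that $\M[G]$ \emph{has no new order types}.
The next lemma records two consequences of (1), both implicit in \cite{HW}.

\begin{lemma}\label{compare}
Let $\M\models\ETR$ and let $\M[G]$ be a pretame extension.
\begin{enumerate}
\item Let $\Gamma$ be a class well-order of $\M$ and $W$ a class well-order of $\M[G]$.
Then in $\M[G]$, either $W$ is isomorphic to a class well-order of $\M$, or $\Gamma$ is isomorphic to an initial segment of $W$.
\item If $\M[G]$ has no new order types, then $\M[G]\models\ETR$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Using $\ETR_\Gamma$ in $\M[G]$, let $e(\gamma)$ be the least element of $W$ outside $\{e(\gamma'):\gamma'<\gamma\}$, as long as there is one.
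If $e$ is total, it maps $\Gamma$ isomorphically onto an initial segment of $W$.
Otherwise, let $\gamma$ be least such that $e(\gamma)$ is undefined. Then $W$ is isomorphic to $\{\gamma':\gamma'<\gamma\}$, which belongs to $\M$.

(2) A recursion along $W$ can be transferred to any isomorphic copy of $W$. So this follows from Theorem \ref{hw}(1).
\end{proof}

\section{Forcing with the $\Ord$-chain condition}

In this section, we give the positive answer for set forcing.
For countably strategically closed forcing, Hamkins and Woodin bound a new well-order by a tree of descending sequences along which the conditions get stronger.
That tree need not be well-founded for Cohen forcing.
We keep the condition fixed and vary the names instead.

\begin{theorem}\label{cc}
Let $\M\models\ETR$, let $\PP$ have the $\Ord$-chain condition in $\M$, and let $G\subseteq\PP$ be generic.
Then $\M[G]$ has no new order types and satisfies $\ETR$.
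In particular, this holds for every set forcing.
\end{theorem}
\begin{proof}
Let $W$ be a class well-order of $\M[G]$.
By global choice, we may assume that its field consists of ordinals.
Take a name $\dot W$ for $W$ and $p_0\in G$ forcing that $\dot W$ well-orders a class of ordinals.

Work in $\M$.
An \emph{ordinal name below $p$} is a set function $\sigma$ from a maximal antichain below $p$ to $\Ord$.
Its value under a generic filter containing $p$ is $\sigma(q)$, where $q$ is the unique member of $\dom\sigma$ in the filter.
Consider the class of pairs $(p,\sigma)$ such that $p\le p_0$ and $\sigma$ is an ordinal name below $p$.
Put $(p,\sigma)\lhd(p',\tau)$ if $p=p'$ and
\[
s\Vdash\sigma(q)<_{\dot W}\tau(q')\quad\text{whenever }q\in\dom\sigma,\ q'\in\dom\tau\text{ and }s\le q,q'.
\]
The relation $\lhd$ is well-founded.
Indeed, a descending sequence would have the form $\langle(p,\sigma_n)\rangle_n$ with a single $p\le p_0$.
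In an extension by a generic filter containing $p$, the values of the $\sigma_n$ would descend in the value of $\dot W$.
By Lemma \ref{hartogs}, take a class well-order $\Gamma$ of $\M$ which has, in $\M$, no order-preserving map to $\lhd$.

Suppose that $W$ is not isomorphic to a class well-order of $\M$.
By Lemma \ref{compare}(1), there are $p\le p_0$ and a class name $\dot e$ such that $p$ forces $\dot e$ to be an order-preserving map from $\Gamma$ to $\dot W$.
For each $\gamma\in\Gamma$, the conditions deciding $\dot e(\gamma)$ are dense below $p$.
Select a maximal antichain below $p$ of such conditions, uniformly in $\gamma$.
By the chain condition it is a set, so the decided values form an ordinal name $\sigma_\gamma$ below $p$.
Then $\gamma\mapsto(p,\sigma_\gamma)$ is an order-preserving map in $\M$ from $\Gamma$ to $\lhd$, a contradiction.

Hence there are no new order types, and $\M[G]\models\ETR$ by Lemma \ref{compare}(2).
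\end{proof}

\section{Fixed points for game operators}

In this section, we translate an open game into a monotone operator in the usual way.
We fix an open class game and identify its finite positions with the ordinals by a bijection.

\begin{definition}
A secured position $x$ is a \emph{$\forall$-node}, and we put $S(x)=\varnothing$.
Any other position $x$ is an \emph{$\exists$-node} if the open player moves at $x$ and a \emph{$\forall$-node} otherwise, and $S(x)$ is the class of its one-step extensions.
For $X\subseteq\Ord$, put
\[
\Phi(X)=\{x\text{ an $\exists$-node}:S(x)\cap X\neq\varnothing\}\cup\{x\text{ a $\forall$-node}:S(x)\subseteq X\}.
\]
For an ordinal $\delta$ and $X\subseteq\delta$, define $\Phi_\delta(X)\subseteq\delta$ in the same way, using only nodes $x<\delta$ and replacing $S(x)$ with $S(x)\cap\delta$.
\end{definition}

Both $\Phi$ and $\Phi_\delta$ are monotone.
Below, $\infty$ is a new symbol placed above all elements of the well-order under discussion.

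\begin{definition}
A \emph{hierarchy along} a class well-order $\Gamma$ is a class function $r:\Ord\to\Gamma\cup\{\infty\}$ such that
\begin{equation}\label{glob}
r(y)\le\gamma\iff y\in\Phi(\{z:r(z)<\gamma\})\qquad(y\in\Ord,\ \gamma\in\Gamma).
\end{equation}
The \emph{local hierarchy} at $\delta$ is the function $\rho_\delta:\delta\to\Ord\cup\{\infty\}$ such that
\begin{equation}\label{loc}
\rho_\delta(y)\le\alpha\iff y\in\Phi_\delta(\{z<\delta:\rho_\delta(z)<\alpha\})\qquad(y<\delta,\ \alpha\in\Ord).
\end{equation}
\end{definition}

By induction, there is at most one hierarchy along $\Gamma$. We denote it by $r_\Gamma$.
It exists under $\ETR$: put $I_\gamma=\Phi(\bigcup_{\gamma'<\gamma}I_{\gamma'})$, and let $r_\Gamma(y)$ be the least $\gamma$ with $y\in I_\gamma$, or $\infty$ if there is none.
The same construction for $\Phi_\delta$ involves only sets.
So each $\rho_\delta$ exists as a set, and $\delta\mapsto\rho_\delta$ is a class function.

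\begin{lemma}\label{onto}
If the game is undetermined and $r$ is a hierarchy along $\Gamma$, then every $\gamma\in\Gamma$ is a value of $r$.
\end{lemma}
\begin{proof}
Suppose that $\gamma$ is not a value.
By \eqref{glob}, $I=\{z:r(z)<\gamma\}$ is a fixed point of $\Phi$.

Assume first that the initial position is in $I$.
By \eqref{glob}, each $\exists$-node in $I$ has a successor of smaller $r$-value, and all successors of a $\forall$-node in $I$ have smaller $r$-value.
The open player always takes the first successor of smaller value. The play then reaches a secured position, so she wins.

Assume now that the initial position is outside $I$.
As $I=\Phi(I)$, all successors of an $\exists$-node outside $I$ are outside $I$, and each $\forall$-node outside $I$ has a successor outside $I$.
So her opponent can keep the play outside $I$.
All secured positions are in $I$, so he wins.
\end{proof}

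\section{Reflection of hierarchies}

In this section, we compare the local hierarchies with the global ones.
Following \cite{SY}, we regard the search for small structures which compute a solution correctly as a problem in its own right.
Set-sized reflections of class inductions also play a role in Sato's work on fixed points \cite{Sato15}.

\subsection{Reflecting ordinals}

Fix a class well-order $\Gamma$ and a hierarchy $r=r_\Gamma$.
This subsection and the next use only $\GBC^-$ and the existence of $r$.
For $w$ with $r(w)<\infty$, put $X_w=\{z:r(z)<r(w)\}$.

\begin{definition}
An ordinal $\delta$ \emph{reflects} $r$ if
\[
y\in\Phi(X_w)\iff y\in\Phi_\delta(X_w\cap\delta)
\]
for all $y,w<\delta$ with $r(w)<\infty$.
We write $C_\Gamma$ for the class of such $\delta$.
\end{definition}

\begin{lemma}\label{club}
The class $C_\Gamma$ is closed and unbounded.
Moreover, there is a nondecreasing class function $b_\Gamma:\Ord\to\Ord$ such that:
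\begin{enumerate}
\item $b_\Gamma(\delta)\ge\delta$, with equality if and only if $\delta\in C_\Gamma$;
\item if $\varepsilon\ge b_\Gamma(\delta)$, $y,w<\delta$ and $r(w)<\infty$, then $y\in\Phi(X_w)\iff y\in\Phi_\varepsilon(X_w\cap\varepsilon)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r(w)<\infty$.
A \emph{witness} for $(y,w)$ is an element of $S(y)\cap X_w$ if $y$ is an $\exists$-node, and an element of $S(y)\setminus X_w$ if $y$ is a $\forall$-node.
Let $c(y,w)$ be the least witness plus one, or $0$ if there is no witness.
For $\varepsilon>y$, the equivalence in (2) holds if and only if $c(y,w)\le\varepsilon$.
So we let $b_\Gamma(\delta)$ be the supremum of $\delta$ and all $c(y,w)$ with $y,w<\delta$ and $r(w)<\infty$.
This function is nondecreasing and continuous, and $b_\Gamma(\delta)\ge\delta$. Hence its fixed points form a closed unbounded class.
\end{proof}

\begin{lemma}\label{nested}
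If $\Gamma$ is isomorphic to an initial segment of a class well-order $W$ and $r_W$ exists, then $C_W\subseteq C_\Gamma$.
\end{lemma}
\begin{proof}
Let $e$ be the isomorphism.
Induction on $\gamma$ using \eqref{glob} shows that $r_\Gamma(z)\le\gamma\iff r_W(z)\le e(\gamma)$ for all $z$.
So if $r_\Gamma(w)<\infty$, then $r_W(w)<\infty$ and the two hierarchies give the same class $X_w$.
\end{proof}

\subsection{Errors of local hierarchies}

At a non-reflecting ordinal, the local hierarchy may order the nodes incorrectly.
We assign a weight to each such mistake.

\begin{definition}
Let $w,y<\delta$ satisfy $r(w)<\infty$ and $\rho_\delta(y)<\infty$.
\begin{itemize}
\item $(w,y,0)$ is an \emph{error at $\delta$} if $r(w)\le r(y)$ and $\rho_\delta(y)<\rho_\delta(w)$.
\item $(w,y,1)$ is an \emph{error at $\delta$} if $r(w)<r(y)$ and $\rho_\delta(y)\le\rho_\delta(w)$.
\end{itemize}
The \emph{weight} of an error $(w,y,i)$ is $(r(w),i)$.
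Weights are compared in the lexicographic well-order $\Gamma\times\{0,1,2\}$, with the first coordinate dominant.
\end{definition}

The next proof follows the pattern of the stage comparison theorem \cite{Moschovakis}.

\begin{lemma}\label{smaller}
Let $\varepsilon\ge b_\Gamma(\delta)$, and let $(w,y,i)$ be an error at $\varepsilon$ with $w,y<\delta$.
Then there is an error at $\varepsilon$ of smaller weight.
\end{lemma}
\begin{proof}
Put $X=X_w\cap\varepsilon$ and $Y=\{z<\varepsilon:\rho_\varepsilon(z)<\rho_\varepsilon(y)\}$.

Assume $i=1$.
By \eqref{loc}, $y\in\Phi_\varepsilon(Y)$.
Since $r(w)<r(y)$, \eqref{glob} gives $y\notin\Phi(X_w)$, and so $y\notin\Phi_\varepsilon(X)$ by Lemma \ref{club}.
By monotonicity there is $z\in Y\setminus X$.
Then $r(w)\le r(z)$ and $\rho_\varepsilon(z)<\rho_\varepsilon(y)\le\rho_\varepsilon(w)$.
Thus $(w,z,0)$ is an error at $\varepsilon$, and its weight is $(r(w),0)$.

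Assume $i=0$.
By \eqref{glob}, $w\in\Phi(X_w)$, and so $w\in\Phi_\varepsilon(X)$ by Lemma \ref{club}.
Since $\rho_\varepsilon(y)<\rho_\varepsilon(w)$, \eqref{loc} gives $w\notin\Phi_\varepsilon(Y)$.
By monotonicity there is $z\in X\setminus Y$.
Then $r(z)<r(w)\le r(y)$ and $\rho_\varepsilon(y)\le\rho_\varepsilon(z)$.
Thus $(z,y,1)$ is an error at $\varepsilon$, and its weight is $(r(z),1)<(r(w),0)$.
\end{proof}

\begin{lemma}\label{correct}
For an ordinal $\delta$, the following are equivalent.
\begin{enumerate}
\item $\delta\in C_\Gamma$.
\item There is no error at $\delta$, and $\rho_\delta(w)<\infty$ for each $w<\delta$ with $r(w)<\infty$.
\item For all $w,y<\delta$ with $r(w)<\infty$, we have $\rho_\delta(w)<\infty$ and
\begin{align*}
r(y)\le r(w)&\iff\rho_\delta(y)\le\rho_\delta(w),\\
r(y)<r(w)&\iff\rho_\delta(y)<\rho_\delta(w).
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
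$(1\to2)$ By Lemma \ref{smaller} with $\varepsilon=\delta$, there is no error of least weight at $\delta$, and hence no error.
We prove the second assertion by induction on $r(w)$.
By the induction hypothesis and Replacement, there is an ordinal $\alpha$ with $\rho_\delta(z)<\alpha$ for all $z\in X_w\cap\delta$.
Since $w\in\Phi(X_w)$, reflection gives $w\in\Phi_\delta(X_w\cap\delta)$.
So $\rho_\delta(w)\le\alpha$ by monotonicity and \eqref{loc}.

$(2\to3)$ If the first equivalence failed from left to right, $(y,w,0)$ would be an error. If it failed from right to left, $(w,y,1)$ would be one.
For the second equivalence, the corresponding errors are $(y,w,1)$ and $(w,y,0)$.

$(3\to1)$ Let $w,y<\delta$ and $r(w)<\infty$.
Then $X_w\cap\delta=\{z<\delta:\rho_\delta(z)<\rho_\delta(w)\}$. By \eqref{glob} and \eqref{loc},
\[
y\in\Phi(X_w)\iff r(y)\le r(w)\iff\rho_\delta(y)\le\rho_\delta(w)\iff y\in\Phi_\delta(X_w\cap\delta).\qedhere
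\]
\end{proof}

\subsection{Reflection is not uniform}

Under $\ETR$, each instance of the following problem has a solution, namely $C_\Gamma$.

\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
$\Phi^{\rfn}$
\begin{description}
\item[\textsf{Input}] A class well-order $\Gamma$.
\item[\textsf{Output}] An unbounded class $E\subseteq\Ord$ such that $E\setminus C_\Gamma$ is bounded.
\end{description}
\end{minipage}}
\end{center}

For an undetermined game, no single class lists solutions to all instances.

\begin{theorem}\label{nonuniform}
Assume $\ETR$ and that the game is undetermined.
Let $\langle E_a\rangle_{a\in A}$ be a class coding a family of unbounded subclasses of $\Ord$.
Then there is a class well-order $\Gamma$ such that $E_a\setminus C_\Gamma$ is unbounded for every $a\in A$.
\end{theorem}
\begin{proof}
On $A\times\Ord$, put $(a,x)\prec(a',y)$ if $a=a'$ and $\rho_\delta(x)<\rho_\delta(y)$ for all sufficiently large $\delta\in E_a$.
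This relation is well-founded.
Indeed, given a descending sequence $\langle(a,x_n)\rangle_n$, a single large $\delta\in E_a$ would satisfy $\rho_\delta(x_{n+1})<\rho_\delta(x_n)$ for all $n$.
By Lemma \ref{hartogs}, take $\Gamma$ with no order-preserving map to $\prec$.

By Lemma \ref{onto}, for each $\gamma\in\Gamma$ there is a least ordinal $x_\gamma$ with $r_\Gamma(x_\gamma)=\gamma$.
Suppose that $E_a\setminus C_\Gamma$ is bounded for some $a$.
For $\gamma<\gamma'$, Lemma \ref{correct}(3) gives $\rho_\delta(x_\gamma)<\rho_\delta(x_{\gamma'})$ for all sufficiently large $\delta\in E_a$.
So $\gamma\mapsto(a,x_\gamma)$ is order-preserving, a contradiction.
\end{proof}

\begin{corollary}\label{gaps}
Assume $\ETR$ and that the game is undetermined.
For every class function $F:\Ord\to\Ord$, there is a class well-order $\Gamma$ such that $C_\Gamma\cap[\eta,F(\eta)]=\varnothing$ for unboundedly many $\eta$.
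\end{corollary}
\begin{proof}
Apply Theorem \ref{nonuniform} to the single class $E$ of nonzero limit ordinals closed under $F$.
Let $\delta\in E\setminus C_\Gamma$.
Since $C_\Gamma$ is closed, $C_\Gamma\cap\delta$ is bounded in $\delta$.
So every sufficiently large $\eta<\delta$ has the required property.
There are unboundedly many such $\delta$.
\end{proof}

We next apply Theorem \ref{nonuniform} to an arbitrary pretame extension.
The operator $\Phi$ in the extension is defined from the same classes of nodes and successors as in the ground model.
Condition \eqref{glob} and the definition of $C_\Gamma$ quantify only over ordinals and elements of $\Gamma$.
Hence, for $\Gamma$ in the ground model, $r_\Gamma$ and $C_\Gamma$ are the same in both models.

\begin{theorem}\label{nohierarchy}
Let $\M\models\ETR$, and let the game be undetermined in $\M$.
Let $W$ be a class well-order of a pretame extension $\M[G]$.
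If $\M[G]$ contains a hierarchy along $W$, then $W$ is isomorphic in $\M[G]$ to a class well-order of $\M$.
\end{theorem}
\begin{proof}
Take names for $W$ and its hierarchy, and $p_0\in G$ forcing that they are a class well-order and a hierarchy along it.
In $\M$, put
\[
E_p=\{\delta:(\exists q\le p)\ q\Vdash\delta\in C_{\dot W}\}\qquad(p\le p_0).
\]
This family is coded by a class, by the forcing theorem.
Each $E_p$ is unbounded, since $p$ forces $C_{\dot W}$ to be unbounded.
Take $\Gamma$ in $\M$ as in Theorem \ref{nonuniform}.
No $E_p$ is contained in $C_\Gamma$, so the conditions which force some $\delta\notin C_\Gamma$ into $C_{\dot W}$ are dense below $p_0$.
Hence $C_W\not\subseteq C_\Gamma$.
By Lemma \ref{nested} in $\M[G]$, $\Gamma$ is not isomorphic to an initial segment of $W$.
Now apply Lemma \ref{compare}(1).
\end{proof}

\begin{corollary}\label{same}
Let $\M\models\ETR$.
A pretame extension of $\M$ satisfies $\ETR$ if and only if it has no new order types.
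\end{corollary}
\begin{proof}
One direction is Lemma \ref{compare}(2).
For the other, use Theorem \ref{hw}(2) if $\M$ satisfies open class determinacy, and Theorem \ref{nohierarchy} if it does not.
\end{proof}

\section{Descending through local hierarchies}

In the previous section, a class well-order $\Gamma$ was given in advance.
In this section, we define one class relation, independent of $\Gamma$, which can imitate descent in every $\Gamma$.
It need not be well-founded, but we can control its descending sequences.

\begin{definition}\label{defR}
Let $N=\{(\delta,x):x<\delta\text{ and }\rho_\delta(x)<\infty\}$.
For $(\delta,x),(\varepsilon,u)\in N$, put $(\varepsilon,u)\mathrel{R}(\delta,x)$ if $\delta<\varepsilon$ and the following hold.
\begin{enumerate}
\item[(a)] For all $y,w<\delta$ with $\rho_\delta(y)\le\rho_\delta(x)$, we have $\rho_\varepsilon(y)<\infty$ and
\begin{align*}
\rho_\delta(y)\le\rho_\delta(w)&\implies\rho_\varepsilon(y)\le\rho_\varepsilon(w),\\
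\rho_\delta(y)<\rho_\delta(w)&\implies\rho_\varepsilon(y)<\rho_\varepsilon(w).
\end{align*}
\item[(b)] $\rho_\varepsilon(u)<\rho_\varepsilon(x)$.
\end{enumerate}
\end{definition}

Thus a step down passes to a larger local hierarchy which confirms the old one up to $x$, and then picks a node below $x$.
Along an $R$-descending sequence, the first coordinates strictly increase.

For the rest of this section, fix again a class well-order $\Gamma$ with hierarchy $r=r_\Gamma$.

\begin{lemma}\label{true}
Let $\delta<\varepsilon$ be in $C_\Gamma$, and let $x<\delta$ and $u<\varepsilon$ satisfy $r(u)<r(x)<\infty$.
Then $(\delta,x),(\varepsilon,u)\in N$ and $(\varepsilon,u)\mathrel{R}(\delta,x)$.
\end{lemma}
\begin{proof}
We use Lemma \ref{correct}(3) at $\delta$ and at $\varepsilon$.
It gives membership in $N$ and (b) directly.
If $y<\delta$ and $\rho_\delta(y)\le\rho_\delta(x)$, then $r(y)\le r(x)<\infty$.
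Hence $\rho_\varepsilon(y)<\infty$, and each $w<\delta$ is compared with $y$ in the same way by $\rho_\delta$, $r$ and $\rho_\varepsilon$.
This gives (a).
\end{proof}

\begin{definition}
Let $(\delta,x)\in N$.
Consider the weights of all errors at $\delta$, together with $(r(x),2)$ in case $r(x)<\infty$.
Let $m_\Gamma(\delta,x)$ be the least of these elements of $\Gamma\times\{0,1,2\}$. It is undefined if there are none.
\end{definition}

\begin{lemma}\label{defined}
If $(\delta,x)\in N$ and $\delta\notin C_\Gamma$, then $m_\Gamma(\delta,x)$ is defined.
\end{lemma}
\begin{proof}
Otherwise, $r(x)=\infty$ and there is no error at $\delta$.
Let $w<\delta$ and $r(w)<\infty$.
Since $(w,x,1)$ is not an error, $\rho_\delta(w)<\rho_\delta(x)<\infty$.
So Lemma \ref{correct}(2) holds, and $\delta\in C_\Gamma$.
\end{proof}

The following lemma is our main tool.
It says that a much larger local hierarchy can confirm an error only by making an error of smaller weight.
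True stages in computability theory behave similarly \cite{Montalban}.

\begin{lemma}\label{descent}
Let $(\varepsilon,u)\mathrel{R}(\delta,x)$, and let $m_\Gamma(\delta,x)$ be defined.
Then $m_\Gamma(\varepsilon,u)$ is defined and $m_\Gamma(\varepsilon,u)\le m_\Gamma(\delta,x)$.
If $\varepsilon\ge b_\Gamma(\delta)$, then the inequality is strict.
\end{lemma}
\begin{proof}
Assume first that $m_\Gamma(\delta,x)=(r(x),2)$.
If $r(u)<r(x)$, then $m_\Gamma(\varepsilon,u)\le(r(u),2)$.
If $r(x)\le r(u)$, then $(x,u,0)$ is an error at $\varepsilon$ by (b), and so $m_\Gamma(\varepsilon,u)\le(r(x),0)$.
In both cases we have the strict inequality.

Assume next that $m_\Gamma(\delta,x)$ is the weight of an error $(w,y,i)$ at $\delta$.
By minimality, $r(w)\le r(x)$.
We may suppose that $\rho_\delta(y)\le\rho_\delta(x)$.
Indeed, if this fails, then $\rho_\delta(x)<\rho_\delta(y)\le\rho_\delta(w)$.
So $(w,x,0)$ is an error at $\delta$ of no greater weight, and we use it instead.

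By (a), $(w,y,i)$ is also an error at $\varepsilon$.
Hence $m_\Gamma(\varepsilon,u)\le(r(w),i)=m_\Gamma(\delta,x)$.
If $\varepsilon\ge b_\Gamma(\delta)$, then Lemma \ref{smaller} gives an error at $\varepsilon$ of smaller weight.
\end{proof}

\section{Adding a long class well-order}

In this section, we generically choose a class of ordinals over which $R$ is well-founded.

\begin{definition}
For a function $p$ from an initial segment of $\Ord$ to $\{0,1\}$, put
\[
N_p=\{(\delta,x)\in N:\delta\in\dom p\text{ and }p(\delta)=1\}.
\]
Let $\QQ$ be the class of functions $p:\alpha\to\{0,1\}$, with $\alpha\in\Ord$, such that $R$ is well-founded on $N_p$.
We put $q\le p$ if $q$ extends $p$.
\end{definition}

\begin{remark}\label{padding}
A condition remains a condition when we append any ordinal number of zeros.
It also remains one when we then append a single $1$, because the first coordinates of an $R$-descending sequence have no maximum.
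Hence, for each unbounded class $C$ and each ordinal $\beta$, the conditions which take the value $1$ at some element of $C\setminus\beta$ are dense.
\end{remark}

\begin{theorem}\label{distributive}
Assume $\ETR$ and that the game is undetermined. Then $\QQ$ is distributive.
\end{theorem}
\begin{proof}
Let $p\in\QQ$, and let $\langle D_i\rangle_{i<\mu}$ be a sequence of dense open classes.
Fix an enumeration $\langle q_j\rangle_{j\in\Ord}$ of $\QQ$ without repetitions.
For $q\in\QQ$, $\eta\ge\dom q$ and $i<\mu$, extend $q$ by zeros to domain $\eta$, and let $h(q,\eta,i)$ be the first extension of the result which lies in $D_i$.
Put
\[
F(\eta)=\sup\bigl(\{\eta\}\cup\{\dom h(q_j,\eta,i):j<\eta,\ \dom q_j\le\eta,\ i<\mu\}\bigr).
\]
Take $\Gamma$ for this $F$ as in Corollary \ref{gaps}.

We define an increasing chain of functions $\langle p_i\rangle_{i\le\mu}$ by recursion.
Put $p_0=p$, and take unions at limit stages.
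Given a condition $p_i=q_j$, let $\eta_i$ be the least ordinal such that
\[
\eta_i>j,\qquad \eta_i\ge b_\Gamma(\dom p_i),\qquad C_\Gamma\cap[\eta_i,F(\eta_i)]=\varnothing,
\]
and put $p_{i+1}=h(p_i,\eta_i,i)$.
Let
\[
B_i=\{\delta\in\dom p_{i+1}\setminus\dom p_i:p_{i+1}(\delta)=1\}.
\]
Then $B_i\subseteq[\eta_i,F(\eta_i)]$, and in particular $B_i\cap C_\Gamma=\varnothing$.

It is enough to show that the union at each limit stage is a condition.
The recursion then continues up to $\mu$, and $p_\mu\le p$ belongs to every $D_i$.

Let $\lambda\le\mu$ be a limit ordinal such that $p_i\in\QQ$ for all $i<\lambda$.
Suppose that $\langle(\delta_n,x_n)\rangle_n$ is an $R$-descending sequence in $N_{p_\lambda}$.
The $\delta_n$ increase, and no $\dom p_i$ with $i<\lambda$ contains all of them.
After deleting finitely many terms, we may assume that $\delta_0\ge\dom p_0$.
Then each $\delta_n$ lies in a unique $B_{i(n)}$ with $i(n)<\lambda$.
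The sequence $\langle i(n)\rangle_n$ is nondecreasing and not eventually constant.

Since $\delta_0\notin C_\Gamma$, Lemma \ref{defined} shows that $m_\Gamma(\delta_0,x_0)$ is defined.
By Lemma \ref{descent}, all $m_\Gamma(\delta_n,x_n)$ are defined and form a nonincreasing sequence.
Whenever $i(n)<i(n+1)$, we have $\delta_n<\dom p_{i(n+1)}$, and so
\[
b_\Gamma(\delta_n)\le b_\Gamma(\dom p_{i(n+1)})\le\eta_{i(n+1)}\le\delta_{n+1}.
\]
For these infinitely many $n$, Lemma \ref{descent} gives $m_\Gamma(\delta_{n+1},x_{n+1})<m_\Gamma(\delta_n,x_n)$.
This contradicts the well-foundedness of $\Gamma\times\{0,1,2\}$.
\end{proof}

\begin{theorem}\label{destroy}
Let $\M\models\ETR$, let the game be undetermined in $\M$, and let $G\subseteq\QQ$ be generic. Then:
\begin{enumerate}
\item $\M[G]$ is a pretame extension with the same sets as $\M$;
\item $\M[G]$ has a class well-order into which every class well-order of $\M$ embeds;
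\item $\M[G]$ has a new order type, and $\ETR$ fails in $\M[G]$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) This follows from Theorem \ref{distributive}.

(2) By Remark \ref{padding}, $g=\bigcup G$ is defined on all of $\Ord$.
An $R$-descending sequence in $N_g$ would be a set of $\M$ by (1). Its first coordinates would be bounded, so it would lie in $N_p$ for some $p\in G$.
Hence $R$ is well-founded on $N_g$ in $\M[G]$.
By Lemma \ref{ranking} in $\M[G]$, take an order-preserving map $\pi$ from $(N_g,R)$ to a class well-order $W$.

Let $\Gamma$ be a class well-order of $\M$.
By Remark \ref{padding}, the class $U=\{\delta\in C_\Gamma:g(\delta)=1\}$ is unbounded.
For $\gamma\in\Gamma$, put
\[
f(\gamma)=\min\nolimits_W\{\pi(\delta,x):\delta\in U,\ x<\delta,\ r_\Gamma(x)=\gamma\}.
\]
Such pairs $(\delta,x)$ exist by Lemma \ref{onto}, and they belong to $N_g$ by Lemma \ref{correct}.

Let $\gamma'<\gamma$, and let $(\delta,x)$ attain the minimum for $\gamma$.
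Take $u$ with $r_\Gamma(u)=\gamma'$, and $\varepsilon\in U$ above $\delta$ and $u$.
By Lemma \ref{true}, $(\varepsilon,u)\mathrel{R}(\delta,x)$. Therefore
\[
f(\gamma')\le_W\pi(\varepsilon,u)<_W\pi(\delta,x)=f(\gamma).
\]
Thus $f$ embeds $\Gamma$ into $W$.

(3) If $W$ were isomorphic to a class well-order $\Gamma$ of $\M$, then $\Gamma+1$ would embed into $\Gamma$ by (2). This is impossible, as in the proof of Lemma \ref{hartogs}.
By Theorem \ref{nohierarchy}, $\M[G]$ contains no hierarchy along $W$. So $\ETR$ fails.
\end{proof}

We now obtain the characterization.

\begin{theorem}\label{main}
For a countable model $\M$ of $\GBC^-+\ETR$, the following are equivalent.
\begin{enumerate}
\item $\M$ satisfies open class determinacy.
\item No pretame extension of $\M$ has new order types.
\item Every pretame extension of $\M$ satisfies $\ETR$.
\item Every extension of $\M$ by a distributive forcing satisfies $\ETR$.
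\end{enumerate}
\end{theorem}
\begin{proof}
The implications $(1\to2\to3)$ are due to Hamkins and Woodin; see Theorem \ref{hw} and Lemma \ref{compare}.
The implication $(3\to4)$ holds because distributive forcing is pretame.
Theorem \ref{destroy} gives $(4\to1)$.
\end{proof}

\begin{corollary}
The following hold.
\begin{enumerate}
\item If $\GBC+\ETR$ is consistent, then it has a countable model with a tame forcing extension which has the same sets and satisfies $\GBC$ but not $\ETR$.
\item Let $T\supseteq\GBC+\ETR$ be a theory in the language of second-order set theory. If tame forcing over countable models preserves $T$, then $T$ proves open class determinacy.
\end{enumerate}
\end{corollary}
\begin{proof}
If $T\supseteq\GBC+\ETR$ does not prove open class determinacy, then it has a countable model with an undetermined open game.
Theorem \ref{destroy} gives a tame extension with the same sets in which $\ETR$ fails.
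This proves (2).
For (1), take $T=\GBC+\ETR$ and use Theorem \ref{sato}.
\end{proof}

\begin{remark}
In the proof of Theorem \ref{distributive}, the well-order $\Gamma$ is chosen after the dense classes.
So the proof gives no strategy for building descending chains with lower bounds.
There can be none, because countably strategically closed pretame forcing preserves $\ETR$ \cite{HW}.
Thus strategic closure in that theorem cannot be replaced by distributivity, even of every ordinal length.
\end{remark}

\section{Questions}

In Section 3, we showed that set forcing over a model of $\ETR$ creates no new order types.
The proof uses $\ETR$ to compare a new well-order with an old one, and it does not cover ground models without $\ETR$.

\begin{question}
Let $\M\models\GBC$, and let $c$ be a Cohen real over $\M$.
Does every class well-order of $\M[c]$ embed, in $\M[c]$, into a class well-order of $\M$?
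\end{question}

In Section 7, we showed that some distributive forcing destroys $\ETR$ whenever open class determinacy fails.
That forcing was built from an undetermined game for this purpose.

\begin{question}
Does Jensen's forcing for coding the universe by a real (see \cite{Friedman}) preserve $\ETR$ in the absence of open class determinacy?
\end{question}

\begin{thebibliography}{99}

\bibitem{Avigad}
J.~Avigad.
On the relationship between $\mathrm{ATR}_0$ and $\widehat{\mathrm{ID}}_{<\omega}$.
\emph{J. Symb. Log.}, 61:768--779, 1996.

\bibitem{Friedman}
S.~D. Friedman.
\emph{Fine Structure and Class Forcing}.
De Gruyter, 2000.

\bibitem{Fujimoto}
K.~Fujimoto.
Classes and truths in set theory.
\emph{Ann. Pure Appl. Logic}, 163:1484--1523, 2012.

\bibitem{GH}
V.~Gitman and J.~D. Hamkins.
Open determinacy for class games.
In \emph{Foundations of Mathematics}, Contemp. Math. 690, Amer. Math. Soc., 2017.
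arXiv:1509.01099.

\bibitem{GHHSW}
V.~Gitman, J.~D. Hamkins, P.~Holy, P.~Schlicht, and K.~J. Williams.
The exact strength of the class forcing theorem.
\emph{J. Symb. Log.}, 85:869--905, 2020.

\bibitem{Hachtman}
S.~Hachtman.
Determinacy separations for class games.
\emph{Arch. Math. Logic}, 58:635--648, 2019.

\bibitem{HW}
J.~D. Hamkins and W.~H. Woodin.
Open class determinacy is preserved by forcing.
arXiv:1806.11180, 2018.

\bibitem{HKS}
P.~Holy, R.~Krapf, and P.~Schlicht.
Characterizations of pretameness and the Ord-cc.
\emph{Ann. Pure Appl. Logic}, 169:775--802, 2018.

\bibitem{Montalban}
A.~Montalb\'an.
Priority arguments via true stages.
\emph{J. Symb. Log.}, 79:1315--1335, 2014.

\bibitem{Moschovakis}
Y.~N. Moschovakis.
\emph{Elementary Induction on Abstract Structures}.
North-Holland, 1974.

\bibitem{Sato15}
K.~Sato.
Full and hat inductive definitions are equivalent in NBG.
\emph{Arch. Math. Logic}, 54:75--112, 2015.

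\bibitem{Sato20}
K.~Sato.
Elementary inductive dichotomy: separation of open and clopen determinacies with infinite alternatives.
\emph{Ann. Pure Appl. Logic}, 171:102754, 2020.

\bibitem{Simpson}
S.~G. Simpson.
\emph{Subsystems of Second Order Arithmetic}.
Second edition, Cambridge University Press, 2009.

\bibitem{SY}
Y.~Suzuki and K.~Yokoyama.
Searching problems above arithmetical transfinite recursion.
arXiv preprint, 2023.

\bibitem{Williams}
K.~J. Williams.
\emph{The Structure of Models of Second-order Set Theories}.
PhD thesis, City University of New York, 2018.
arXiv:1804.09526.

\end{thebibliography}

\end{document}
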